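\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=28mm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
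\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\title[Rational chain connectedness in maximal Artin invariant]{Extension maps and rational chain connectedness in maximal Artin invariant}
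\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study supersingular generalized Kummer varieties of Artin invariant three, the higher-dimensional counterparts of supersingular $K3$ surfaces of Artin invariant ten. In every dimension $2n\geq6$, we prove that those arising from moduli of twisted sheaves are rationally chain connected for at least half of all characteristics. The proportion tends to one with $n$. In characteristic $p\nmid 2(n+1)$, the conclusion holds as soon as $n\gg\sqrt p\log p$. The proof covers a lift of the variety by images of Kummer varieties of smaller dimension and starts from the unirationality of $K3$ surfaces of Artin invariant three.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of odd characteristic $p$.
Artin, Rudakov, Shafarevich and Shioda conjectured that supersingular $K3$ surfaces over $k$ are unirational.
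Zou \cite[Theorem~A]{Zou} has proved this when the Artin invariant is at most nine.
His construction starts from an elliptic fibration with a section.
In the maximal Artin invariant ten no such fibration exists, because the N\'eron--Severi lattice $\Lambda$ has the following property:
\begin{equation}\label{eq:star}
 (w,\Lambda)\subset p\ZZ\quad\text{for every } w\in\Lambda\text{ with } w^2=0.\tag{$\star$}
\end{equation}

Fu and Li \cite{FL} extended the conjecture to irreducible symplectic varieties. They predict that the supersingular ones are unirational, and in particular rationally chain connected.
They proved rational chain connectedness for the generalized Kummer varieties attached to moduli of untwisted sheaves on supersingular abelian surfaces.
These have Artin invariant at most two.
The general supersingular variety of Kummer type has Artin invariant three, and there one meets \eqref{eq:star} again.
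This case is also excluded from the theorem of Fu, Huang and Li on Chow motives \cite{FHL}.
We construct moving rational curves in the presence of \eqref{eq:star}.

Let $A$ be a supersingular abelian surface that is not superspecial, and let $\alpha\in\Br(A)$ be nonzero.
Let $v$ be a primitive Mukai vector of $\alpha$-twisted sheaves, of positive rank, with $v^2=2n+2\geq4$ and $p\nmid n+1$.
For a $v$-generic polarization, an Albanese fiber of the moduli space of stable $\alpha$-twisted sheaves with vector $v$ is smooth and projective of dimension $2n$ (Proposition~\ref{prop:albanese}).
We call it a \emph{twisted Kummer variety of Artin invariant three}.
Its Mukai lattice has discriminant $p^6$ and satisfies \eqref{eq:star}.
The pairs $(A,\alpha)$ depend on two parameters, which is the dimension of the full supersingular period space in Kummer type.

\begin{introtheorem}\label{thm:A}
Let $n\geq3$ and $p\nmid n+1$. Every twisted Kummer variety of Artin invariant three and dimension $2n$ over $k$ is rationally chain connected, provided that one of the following holds.
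\begin{enumerate}[label=\textup{(\roman*)}]
\item The Legendre symbol $\leg{17-8n}{p}$ is not $1$.
\item $n\geq C\sqrt p\log p$, where $C$ is an absolute constant.
\end{enumerate}
\end{introtheorem}

\begin{introcorollary}
If $p\equiv0,3,5,6\pmod 7$, then every twisted Kummer sixfold of Artin invariant three is rationally chain connected. In particular, its Chow group of zero-cycles is $\ZZ$.
\end{introcorollary}

In fixed dimension, condition (i) covers half of the primes. Iterating the construction covers many more.

\begin{introtheorem}\label{thm:B}
For each $n\geq3$ there is a set $P_n$ of primes, of density $\delta_n\geq1/2$, such that all twisted Kummer varieties of Artin invariant three and dimension $2n$ in characteristic $p\in P_n$ are rationally chain connected. Moreover, $\delta_n\to1$ as $n\to\infty$.
\end{introtheorem}

Both theorems follow from the explicit criterion in Theorem~\ref{thm:criterion}.
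They fall short of the conjectures above in several respects.
We do not settle the case of $K3$ surfaces of Artin invariant ten, and we obtain rational chain connectedness rather than unirationality.
Kummer fourfolds are not covered, nor is a set of primes of positive density in each dimension (Remark~\ref{rem:limits}).

\subsection*{Strategy of the proof}
Write $M(u)$ for the moduli space with Mukai vector $u$, and $K(u)$ for an Albanese fiber.
If $u^2=4$, then $K(u)$ is a $K3$ surface.
It has fifteen independent divisor classes beyond those of the Mukai lattice, and Artin invariant three is far from maximal for it.
So it is unirational by Zou's theorem.

To increase the dimension we write $v=v_1+v_2$ with $v_i^2>0$ and $(v_1,v_2)=1$.
Such a decomposition exists under a quadratic residue condition.
We lift $(A,\alpha,v_1,v_2)$ to characteristic zero.
There a general pair of objects with vectors $v_1,v_2$ has a one-dimensional $\Ext^1$, and the nonsplit extension defines a dominant rational map
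\[
 M(v_1)\times M(v_2)\dashrightarrow M(v).
\]
The prototype is Voisin's map from the square of the variety of lines on a cubic fourfold \cite{Voisin}, which Chen \cite{Chen} described in terms of extensions. Extension maps on Kuznetsov components of Fano threefolds are studied in \cite{LLPZ}.
In our situation \eqref{eq:star} becomes useful: it forces the extension to be stable outside codimension two.
It follows that $K(v)$ is covered by images of $K(v_1)$ on which no nonzero class of $\HH^2(K(v),\QQ)$ vanishes.
By induction, each of these images specializes into a single rational chain equivalence class.
The statement about $\HH^2$ then implies that there is only one such class.

\subsection*{Organization}
Section~\ref{sec:prelim} describes the Mukai lattice and recalls the complex theory.
Section~\ref{sec:lift} constructs the lifts, and Section~\ref{sec:ext} the extension maps.
The theorems are proved in Section~\ref{sec:proof}.

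\subsection*{Conventions}
We write $W=W(k)$.
A proper variety is \emph{rationally chain connected} if, over every algebraically closed extension of the ground field, any two points lie on a connected chain of rational curves.
It suffices to check this over one uncountable algebraically closed field \cite[IV.3]{Kollar}.
An open subset is \emph{big} if its complement has codimension at least two.

\section{Preliminaries}\label{sec:prelim}

Moduli spaces of semistable twisted sheaves are moduli spaces of modules over an Azumaya algebra. They exist as projective schemes, also in families \cite{YoTw,Lieblich,Langer}.
For a Mukai vector $u$ of positive rank, a polarization $H$ is \emph{$u$-generic} if, in a slope semistable sheaf with vector $u$, every subsheaf of the same slope has the same ratio $c_1/\rk$.
This holds off a locally finite set of walls, and the moduli space $M_H(u)$ depends only on the chamber of $H$.
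If $u$ is moreover primitive, then all semistable sheaves are stable.

For a simple twisted sheaf $E$ on an abelian surface, the trace $\Ext^2(E,E)\to\HH^2(\Oh)$ is bijective and carries obstructions for $E$ to obstructions for $\det E$.
We will use repeatedly that a deformation of $E$ therefore extends whenever its determinant does.

\subsection{The Mukai lattice in Artin invariant three}
Let $(A,\alpha)$ be as in the introduction, and put $S=\NS(A)$.
This is an even lattice of signature $(1,5)$ with discriminant group $(\ZZ/p)^4$, and $S\otimes\ZZ_\ell\cong U^{\oplus3}\otimes\ZZ_\ell$ for $\ell\neq p$, where $U$ is the hyperbolic plane \cite[\S6]{Ogus}.
The nondegenerate quadratic plane $S/pS^\vee$ over $\FF_p$ is anisotropic.
Otherwise the argument of \cite[Proposition~2.5]{Zou} would give $S\cong U\perp L(p)$ with $L$ even, unimodular and definite of rank four, which is impossible.

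There is a $\mu_p$-gerbe on $\Km(A)\times\Aff^1$ that is trivial over $0$ and whose fibers realize all of $\Br(\Km(A))$; see \cite[\S2.2]{BL} or \cite[\S2.4]{Zou}.
Its pullback to $(A\smallsetminus A[2])\times\Aff^1$ extends to $A\times\Aff^1$, by the Kummer sequence and purity for Picard and Brauer groups.
The induced map $\Br(\Km(A))\to\Br(A)$ is bijective \cite[\S2.2]{LZ}.
We represent $\alpha$ by a fiber $\cG\to A$ of this family.
The degree of a $\mu_p$-gerbe on a curve is constant in families, so $\cG$ is trivial on every smooth projective curve mapping to $A$.

For a $\cG$-twisted vector bundle $E$, the bundle $E^{\otimes p}$ descends to $A$, and one puts $v(E)=\ch(E^{\otimes p})^{1/p}\in\QQ\oplus S_\QQ\oplus\QQ$, as in \cite[\S4.1]{BL}.
This extends additively to twisted complexes and is constant in families.
We have $\chi(E,E')=-(v(E),v(E'))$ for the pairing
\[
 \bigl((r,\xi,s),(r',\xi',s')\bigr)=\xi\cdot\xi'-rs'-r's.
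\]
Put $\Lambda_0=p\ZZ\oplus S\oplus\ZZ\cong U(p)\perp S$.
We call $u\in\Lambda_0$ \emph{good} if it is primitive of positive rank and $u^2$ is positive and prime to $p$.

\begin{lemma}\label{lem:lattice}
The lattice $\Lambda_0$ satisfies \eqref{eq:star} and contains the Mukai vectors of all twisted sheaves. If $u$ is good and $H$ is $u$-generic, then $M_H(u)\neq\emptyset$.
\end{lemma}
\begin{proof}
Since $\Lambda_0/p\Lambda_0^\vee=S/pS^\vee$ is anisotropic, isotropic vectors lie in $p\Lambda_0^\vee$. This is \eqref{eq:star}.

A good vector $u$ is also primitive in $\ZZ\oplus S\oplus\ZZ$.
So, after a small perturbation of $H$, there is a stable untwisted sheaf with vector $u$ \cite[Appendix]{MYY}.
Its rank is divisible by $p$, so its determinant remains untwisted along the family of gerbes over $\Aff^1$.
Hence the sheaf deforms along this family.
The relative moduli space is proper, so there is a semistable $\cG$-twisted sheaf with vector $u$.

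In particular, there is a twisted sheaf $G$ with $v(G)=(p,\xi,s_0)\in\Lambda_0$.
As $\alpha$ has order $p$, the Grothendieck group is generated by $G$, the skyscraper sheaves, and the sheaves $\nu_*L$, where $\nu\colon C\to A$ is the normalization of an integral curve and $L$ is a twisted line bundle on $C$.
Write $v(\nu_*L)=(0,[C],s)$.
A trivialization of $\nu^*\cG$ turns $L$ into an ordinary line bundle $L_0$, and Riemann--Roch on $C$ gives
\[
 ps-\xi\cdot C=\chi(G,\nu_*L)=p\,\chi(L_0)-\xi\cdot C .
\]
Thus $s\in\ZZ$, and all Mukai vectors lie in $\Lambda_0$.
\end{proof}

\subsection{Complex twisted abelian surfaces}\label{subsec:complex}
In this subsection $(A,\alpha)$ is a twisted abelian surface over $\CC$.
Let $\Lambda$ be its numerical Grothendieck group with the form $-\chi$. This is an even lattice of signature $(2,\rho(A))$.
Fix a twisted vector bundle $F$, and embed $\Lambda$ in $\HH^{\mathrm{ev}}(A,\QQ)$ by
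\[
 v(E)=\ch(F^\vee\otimes E)\big/\sqrt{\ch(F^\vee\otimes F)}.
\]
A family $\cE$ of twisted complexes over a smooth variety $T$ defines
\[
 \lambda_\cE\colon\HH^{\mathrm{ev}}(A,\QQ)\longrightarrow\HH^2(T,\QQ),\qquad
 x\longmapsto\bigl[\mathrm{pr}_{T*}(v(\cE)\cdot x^\vee)\bigr]_2 .
\]
By Grothendieck--Riemann--Roch, $\lambda_\cE(v(E'))=c_1(\RHom(E',\cE))$.
If $\cE$ is a family of stable sheaves with vector $u$ and $x\in u^\perp\subset\HH^{\mathrm{ev}}(A,\QQ)$, then $\lambda_\cE(x)$ is the pullback of a class $\theta_u(x)$ on the moduli space.

\begin{theorem}[Mukai, Yoshioka]\label{thm:yoshioka}
Let $u\in\Lambda$ be primitive of positive rank with $u^2=2N\geq2$, and let $H$ be $u$-generic.
Then $M=M_H(u)$ is a smooth connected projective symplectic variety of dimension $2N+2$.
If $N\geq2$, then $M$ is deformation equivalent to $\widehat A\times\Hilb^N(A)$, the map $\theta_u$ is injective, and
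\[
 \HH^2(M,\QQ)=\theta_u(u^\perp)\oplus\alb^*\HH^2(\Alb M,\QQ).
\]
\end{theorem}
See \cite[Theorem~0.1]{YoAb}. The twisted case is reduced to the untwisted one by deformation; see \cite[\S3]{YoTw} and \cite[Appendix~A]{DMMN}.

For $N\geq2$ the deformation type gives the following information.
The group $G=\Aut^0(M)$ is an abelian fourfold, and it acts on $\Alb M$ through an isogeny $\psi\colon G\to\Alb M$ of degree $N^4$.
An Albanese fiber $K$ is simply connected, and $M=(K\times G)/\ker\psi$.
Therefore $\theta_u$ identifies $u^\perp$ with $\HH^2(K,\QQ)^{\ker\psi}$.
For $N\geq3$ this is all of $\HH^2(K,\QQ)$, since $b_2(K)=7$.
For $N=2$ the fiber $K$ is a $K3$ surface.

We also need Bridgeland stability \cite[\S\S9, 14, 15]{Bridgeland}, in the twisted form of \cite[\S3]{HMS} and \cite{MYY}.

\begin{theorem}\label{thm:stab}
There is a connected manifold $\Stab$ of numerical stability conditions on $D^b(A,\alpha)$ with the following properties.
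\begin{enumerate}[label=\textup{(\roman*)}]
\item The kernels of the central charges $Z\colon\Lambda_\RR\to\CC$ are exactly the orthogonal complements of the positive definite planes.
\item Stable objects satisfy $v(E)^2\geq0$. For a fixed object, stability is an open condition and semistability is a closed condition on $\Stab$.
\item For $u,H$ as in Theorem~\ref{thm:yoshioka}, there is a path $(\sigma_\tau)_{\tau>0}$ in $\Stab$ such that an object with vector $u$ is $\sigma_\tau$-semistable for all $\tau\gg0$ if and only if it is a shift of an $H$-stable sheaf.
\end{enumerate}
\end{theorem}

\section{Lifting twisted Kummer varieties}\label{sec:lift}
We return to the supersingular pair $(A,\alpha)$ over $k$.

\subsection{Lifting two Mukai vectors}
Let $b\in\HH^1(A,\Omega^1)$ be the image of $[\cG]\in\HH^2(A,\mu_p)$ under $d\log$.
Since $\cG$ is trivial on curves, $b$ is orthogonal to all divisor classes.
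Define an additive map
\[
 c\colon\Lambda_0/p\Lambda_0\longrightarrow\HH^1(A,\Omega^1),\qquad c(pr,\xi,s)=rb+c_1(\xi).
\]
Then
\begin{equation}\label{eq:cup}
 c(pr,\xi,s)\cup c_1(\eta)=\xi\cdot\eta \bmod p\qquad(\eta\in S).
\end{equation}

\begin{lemma}\label{lem:hodge}
The map $c_1\colon S/pS\to\HH^1(A,\Omega^1)$ is injective, and its image spans a subspace of dimension at least three.
\end{lemma}
\begin{proof}
We follow \cite[\S\S1--2]{Ogus}.
The group $S/pS$ injects into $\HH^2_{\mathrm{dR}}(A)$, and divisor classes are fixed by the Cartier operator.
A nonzero class killed in $\HH^1(A,\Omega^1)$ would thus span the last step of both the Hodge and the conjugate filtration.
These steps are the exterior squares of the corresponding planes in $\HH^1_{\mathrm{dR}}(A)$.
The two planes would coincide, and $A$ would be superspecial.

By \eqref{eq:cup} and injectivity, two classes giving a basis of $S/pS^\vee$ and one class in $pS^\vee\smallsetminus pS$ have independent images.
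\end{proof}

The next argument is modeled on Bragg's lifting of twisted $K3$ surfaces \cite{Bragg}.

\begin{proposition}\label{prop:lift}
Let $\Sigma$ consist of one or two good vectors whose images under $c$ are linearly independent.
Every nonempty open subcone of the ample cone contains a polarization $H$, generic for all $u\in\Sigma$, with the following property.
The triple $(A,\alpha,H)$ lifts to a polarized abelian scheme with an Azumaya algebra over $W$, and for $u\in\Sigma$ the space $M_H(u)$ is the special fiber of a smooth projective $W$-scheme $\cM(u)$ whose geometric generic fiber is a moduli space as in Theorem~\ref{thm:yoshioka}.
The numerical Grothendieck lattice of the geometric generic fiber of the lifted twisted surface satisfies \eqref{eq:star}.
\end{proposition}
\begin{proof}
An open cone contains classes with any given reduction modulo $p$.
By Lemma~\ref{lem:hodge}, we may choose $H$ so that $c_1(H)$ and the $c(u)$ are independent.

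Regard $\cG$ as a $\mathbb G_m$-gerbe together with a line bundle $\tau$ of weight $p$.
For $u=(pr,\xi,s)\in\Sigma$ put $\cD_u=\tau^{\otimes r}\otimes\Oh(\xi)$.
The determinant of any sheaf with vector $u$ differs from $\cD_u$ by an element of $\Pic^0(A)$.
If $\cD_u$ is given by units $g_{ij}$ with coboundary $\alpha_{ijk}^{pr}$, then $(d\log g_{ij})$ is a cocycle, and its class is $c(u)$.

Suppose that $A$, the $\mathbb G_m$-gerbe, $H$ and the $\cD_u$ have been lifted to $W/p^m$.
The abelian surface lifts to $W/p^{m+1}$, and so does the gerbe because $\HH^3(A,\Oh)=0$.
The obstructions to lifting $H$ and the $\cD_u$ lie in $\HH^2(A,\Oh)$.
They do not depend on the lift of the gerbe, since all weights are divisible by $p$.
Changing the lift of $A$ by $\kappa\in\HH^1(A,T_A)$ changes them by $\kappa\cup c_1(H)$ and $\kappa\cup c(u)$, by the usual \v Cech computation.
By independence and Serre duality, some $\kappa$ kills all of them.
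We obtain a formal lift over $W$, and the abelian scheme algebraizes to $\cA$ because $H$ lifts.

Let $F$ be the double dual of a slope stable subsheaf of maximal slope in a member of $M_H(u)$, for some $u\in\Sigma$.
It is simple and locally free.
Since $H$ is generic, $m(\rk F,c_1(F))=m'(pr,\xi)$ for coprime positive integers $m,m'$.
Here $p\nmid m$, because $p\nmid u^2$ implies $\xi\notin pS$.
As $\cD_u$ lifts and $\Pic^0_{\cA/W}$ is smooth, $(\det F)^{\otimes m}$ is unobstructed at every step.
Hence so are $\det F$ and $F$.
The formal Azumaya algebra $\mathcal{E}nd(F)$ algebraizes by Grothendieck's existence theorem.

Let $\cM(u)$ be the open and closed part of the relative moduli space of modules over this algebra whose special fiber is $M_H(u)$.
It is projective, nonempty by Lemma~\ref{lem:lattice}, and smooth because determinants are unobstructed.
The sheaves in its geometric generic fiber all have the same numerical class, since Chern characters are compatible with specialization. We denote this class again by $u$.
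By the connectedness in Theorem~\ref{thm:yoshioka}, that fiber is the whole moduli space.
Finally, specialization preserves the Euler form, so \eqref{eq:star} is inherited from $\Lambda_0$.
\end{proof}

By \eqref{eq:cup}, we have $c(u)\neq0$ for every good $u$. So the proposition always applies to $\Sigma=\{u\}$.

\subsection{Albanese fibers}

\begin{proposition}\label{prop:albanese}
In Proposition~\ref{prop:lift}, let $u^2=2N\geq4$.
The Albanese morphism of $M_H(u)$ is smooth with connected fibers.
Each fiber is the special fiber of a smooth projective $W$-scheme $\cK(u)$ whose generic fiber is an Albanese fiber of the generic fiber of $\cM(u)$.
\end{proposition}
\begin{proof}
Put $\cM=\cM(u)$ and choose a $W$-point.
The Albanese variety of the generic fiber has good reduction by the N\'eron--Ogg--Shafarevich criterion, and so does the isogenous group $\Aut^0$.
Let $\cB$ and $\cB'$ be the resulting abelian schemes.
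The N\'eron property gives a morphism $a\colon\cM\to\cB$ and an isogeny $\psi\colon\cB'\to\cB$ of degree $N^4$.
The latter is \'etale since $p\nmid N$.

Let $R$ be the local ring of $\cB'$ at the generic point of its special fiber.
The tautological automorphism of the generic fiber of $\cM_R$ preserves the numerical class of a polarization.
The special fiber has trivial canonical bundle, so it is not ruled.
By Matsusaka--Mumford \cite{MM}, the automorphism extends over $R$.
Spreading out, we get a dense open $V\subset\cB'_k$ and a family of automorphisms $\Phi\colon V\times\cM_k\to\cM_k$ with
\[
 a(\Phi(g,E))=a(E)+\psi(g).
\]
Differentiating in $g$ shows that $a_k$ is smooth everywhere.
Thus $a$ is smooth and proper, and its fibers are connected because the generic ones are.
They have $b_1=0$, so every morphism from $\cM_k$ to an abelian variety factors through $a_k$.
Hence $a_k$ is the Albanese morphism, and we take for $\cK(u)$ the preimage of a $W$-point of $\cB$.
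\end{proof}

\begin{corollary}\label{cor:K3}
If $u$ is good and $u^2=4$, then every Albanese fiber $K$ of $M_H(u)$ is a supersingular $K3$ surface of Artin invariant at most three. In particular, it is unirational.
\end{corollary}
\begin{proof}
The surface $K$ is a smooth specialization of a $K3$ surface $K_{\bar\eta}$, so it is a $K3$ surface.
The group $\ker\psi$ of order $16$ acts on $K_{\bar\eta}$, with invariant cohomology $\theta_u(u^\perp)$ of rank seven.
The invariant part contains the holomorphic two-form.
Its orthogonal complement is therefore a lattice of divisor classes, of rank fifteen, whose discriminant is a power of two up to sign.

The map $\theta_u$ is induced by an algebraic correspondence, and the even $\ell$-adic cohomology of the supersingular surface $A$ is algebraic.
So the invariant part becomes algebraic on $K$, and $\rho(K)=22$.
The form on $\NS(K)/p$ has rank $22-2\sigma(K)\geq15$, whence $\sigma(K)\leq3$.
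Supersingular $K3$ surfaces with $\sigma\leq9$ are unirational by \cite[Theorem~A]{Zou}.
\end{proof}

\section{Extension maps}\label{sec:ext}
In this section $(A,\alpha)$ is a complex twisted abelian surface whose lattice $\Lambda$ satisfies \eqref{eq:star} for an odd prime $p$.

\subsection{Filtrations and the symplectic form}
A family $\cE$ of twisted perfect complexes over a smooth variety $T$ carries Mukai's two-form
\[
 \omega_\cE(\partial,\partial')=\operatorname{tr}\bigl(\mathrm{KS}(\partial)\circ\mathrm{KS}(\partial')\bigr)\in\HH^2(A,\Oh)\cong\CC,
\]
where $\mathrm{KS}$ is the Kodaira--Spencer map.
Its rank at $t$ is at most $\dim\Ext^1(\cE_t,\cE_t)$.
Up to a constant it is a K\"unneth component of $\ch_2(F^\vee\otimes\cE)$ in Hodge cohomology, so it is additive in exact triangles.
On $M_H(u)$ it is the symplectic form.
For these statements, families need only exist \'etale locally.

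Fix a countable algebraically closed field $k_0\subset\CC$ over which the varieties and families under consideration are defined.
For $t\in T(\CC)$, let $\codim(t)$ be the codimension of the smallest closed $k_0$-subvariety containing $t$.
Call $t$ \emph{almost generic} if $\codim(t)\leq1$.
An open subset defined over $k_0$ is big exactly when it contains all almost generic points.

\begin{lemma}\label{lem:rank}
Let $\cE,\cE'$ be families over $T$ such that $\omega_\cE+\omega_{\cE'}$ is nondegenerate; we allow $\cE'=0$.
Let $\cE_t\to Q\to\cE'_t$ be an exact triangle, and suppose that $Q$ is an iterated extension of stable objects with vectors $u_1,\dots,u_m$.
Put $s=\sum u_i$ and $\varepsilon_i=(u_i,s-u_i)-2$. Then
\[
 \dim T-2\codim(t)\leq\sum_i(u_i^2+2)=s^2-\sum_i\varepsilon_i .
\]
In particular, $\sum\varepsilon_i$ is even.
\end{lemma}
\begin{proof}
Let $J$ be the $k_0$-closure of $t$.
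The restriction of a nondegenerate form to $J$ has rank at least $\dim T-2\codim(t)$.
Spread the triangle and the filtration out over a smooth $k_0$-variety $J'$ with a smooth dominant map to $J$.
By additivity, the pullback of $\omega_\cE+\omega_{\cE'}$ to $J'$ is the sum of the forms of the $m$ factors.
A stable object with vector $u_i$ has $\dim\Ext^1=u_i^2+2$, which bounds the rank of the $i$th form.
\end{proof}

\begin{lemma}\label{lem:nowalls}
Let $\cE$ be a family over $T$ with primitive vector $u$, where $u^2>0$, $\dim T=u^2+2$, and $\omega_\cE$ is nondegenerate.
Let $t$ be almost generic.
If $\cE_t$ is semistable for one $\sigma\in\Stab$, then it is stable for all $\sigma\in\Stab$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:stab}(ii) and connectedness, it suffices to show that $\cE_t$ is never strictly semistable.
Suppose that it has Jordan--H\"older factors with vectors $u_1,\dots,u_m$, where $m\geq2$.
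These lie in the space $Z^{-1}(\RR Z(u))$ of signature $(1,\rho(A))$.
They have nonnegative square and lie on one side of $\ker Z$, so they belong to the same closed positive cone.
Hence $(u_i,u_j)\geq(u_i^2u_j^2)^{1/2}$, with strict inequality unless $u_i,u_j$ are proportional.

For a nonproportional pair we get $(u_i,u_j)\geq3$. This is clear if both squares are positive, and follows from \eqref{eq:star} otherwise.
Since $u$ is primitive, the $u_i$ are not all proportional.
So $\varepsilon_i\geq1$ for all $i$, and Lemma~\ref{lem:rank} gives $u^2\leq u^2-2$, a contradiction.
\end{proof}

\subsection{A parallelogram estimate}
Let $e,e'\in\Lambda$ have positive squares, and suppose that $\iota=(e,e')$ is $\pm1$.
They span a positive definite plane $P$.
Put $s=e+e'$, and let $\Pi\subset P$ be the closed parallelogram with vertices $0,e,e',s$.
Write $\bar u$ for the orthogonal projection of $u$ to $P$, so that $u^2\leq\bar u^2$.

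\begin{lemma}\label{lem:parallelogram}
If $u\in\Lambda$ and $\bar u\in\Pi$ is not a vertex, then $(u,s-u)-2\geq(1+\iota)/2$.
\end{lemma}
\begin{proof}
Choose a vertex $z$, with edge vectors $f=\pm e$ and $f'=\pm e'$ issuing from it, such that
\[
 \bar u=z+af+bf',\qquad 0\leq a,b\leq\tfrac12 .
\]
We have $(a,b)\neq(0,0)$. Also $(a,b)\neq(\frac12,\frac12)$, because $(s/2,e)\notin\ZZ$.
Hence $0<a+b-4ab\leq\frac12$.
Put $\kappa=(f,f')=\pm1$ and $y=u-z\in\Lambda$.
The integer
\[
 d=(y,f+f')=a(f^2+\kappa)+b(f'^2+\kappa)
\]
is positive. From $y^2\leq(af+bf')^2$ we obtain
\[
 d-2y^2\geq a(1-2a)f^2+b(1-2b)f'^2+\kappa(a+b-4ab).
\]
By integrality, $d-2y^2\geq(1+\kappa)/2$. We claim that
\[
 d-y^2\geq2+(1+\kappa)/2 .
\]
For $y^2\geq2$ this follows from the previous inequality, and for $y^2\leq-2$ from $d\geq1$.
For $y^2=0$ we have $d\geq p\geq3$ by \eqref{eq:star}.

Since $f+f'=s-2z$, we have $(u,s-u)=(z,s-z)+d-y^2$.
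If $z\in\{0,s\}$, then $(z,s-z)=0$ and $\kappa=\iota$.
If $z\in\{e,e'\}$, then $(z,s-z)=\iota$ and $\kappa=-\iota$.
In both cases the lemma follows.
\end{proof}

\begin{lemma}\label{lem:factors}
Let $\sigma\in\Stab$ have $\ker Z=P^\perp$.
Let $E,E'$ be $\sigma$-stable with vectors $e,e'$ and phases $\phi<\phi'<\phi+1$, and let $E\to Q\to E'$ be a nonsplit exact triangle.
Let $u_1,\dots,u_m$ be the vectors of the Jordan--H\"older factors of the Harder--Narasimhan factors of $Q$.
If $m\geq2$ or $\iota=-1$, then
\[
 \sum_i(u_i^2+2)\leq e^2+e'^2 .
\]
\end{lemma}
\begin{proof}
In the notation of Lemma~\ref{lem:rank}, we must show that $\sum\varepsilon_i\geq2\iota$.
If $m=1$, then $\varepsilon_1=-2$, which suffices when $\iota=-1$.

Let $m\geq2$.
All factors have phases in $[\phi,\phi']$.
So the $\bar u_i$ are nonzero, lie in the cone spanned by $e,e'$, and add up to $s$.
Thus $\bar u_i\in\Pi\smallsetminus\{0,s\}$, and each of $e,e'$ occurs at most once among them.
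If $\bar u_i$ is not a vertex, then $\varepsilon_i\geq(1+\iota)/2$ by Lemma~\ref{lem:parallelogram}.
If it is a vertex, then $y_i=u_i-\bar u_i$ lies in the negative definite even lattice $\Lambda\cap P^\perp$, and $\varepsilon_i=\iota-2-y_i^2$.

If no vertex occurs, then $\sum\varepsilon_i\geq1+\iota\geq2\iota$.
If exactly one occurs, then $m\geq3$ and $\sum\varepsilon_i\geq2\iota-1$, and we conclude by parity.
If both occur, then $m=2$ and $y_1=-y_2$, and we are done unless $y_1=0$.

In this last case the first Harder--Narasimhan factor $E''$ of $Q$ is stable of phase $\phi'$.
As $\Hom(E'',E)=0$, the composite $E''\to Q\to E'$ is nonzero, hence an isomorphism.
This splits the triangle, contrary to assumption.
\end{proof}

\subsection{Covering by smaller Kummer varieties}
Let $v_1,v_2\in\Lambda$ have positive squares and nonzero ranks, with $(v_1,v_2)=1$.
Suppose that $v=v_1+v_2$ is primitive of positive rank.
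Let $M_i=M_H(\pm v_i)$, with the sign that makes the rank positive, and let $M=M_H(v)$.
Here $H$ is generic for all three vectors.

\begin{proposition}\label{prop:ext}
After shifting the sheaves parametrized by $M_1$ and $M_2$, so that they have vectors $v_1$ and $v_2$, there is a big open subset $V\subset M_1\times M_2$ with the following properties.
For $(E_1,E_2)\in V$, both $\RHom(E_1,E_2)$ and $\RHom(E_2,E_1)$ are isomorphic to $\CC[-1]$.
The nonsplit extension of $E_1$ and $E_2$, in one fixed order, is a shift of an $H$-stable sheaf.
The resulting morphism $f\colon V\to M$ is \'etale.
\end{proposition}
\begin{proof}
Choose $\sigma\in\Stab$ with $\ker Z=\langle v_1,v_2\rangle^\perp$.
By Theorem~\ref{thm:stab}(iii) and Lemma~\ref{lem:nowalls}, the almost generic members of $M_i$ are stable throughout $\Stab$.
Their $\sigma$-phase does not depend on the member, since it is obtained by continuation from $\sigma_\tau$ with $\tau\gg0$.
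Shift them so that they have vector $v_i$ and phases with $0<|\phi_1-\phi_2|<1$.
The statement is symmetric, so we may assume $\phi_1<\phi_2$.

Put $T=M_1\times M_2$, and let $t=(E_1,E_2)$ be almost generic.
Then both $E_i$ are almost generic, and
\begin{equation}\label{eq:lower}
 \dim T-2\codim(t)\geq v_1^2+v_2^2+2 .
\end{equation}
Let $\omega_i$ be the pullback of the symplectic form of $M_i$. Both forms $\omega_2\pm\omega_1$ are nondegenerate.

A nonzero map $E_1\to E_2$ would give a nonsplit triangle $E_2\to Q\to E_1[1]$.
Lemma~\ref{lem:factors}, with $(e,e')=(v_2,-v_1)$, and Lemma~\ref{lem:rank} would then contradict \eqref{eq:lower}.
So $\Hom(E_1,E_2)=0$.
The two objects lie in a common heart, and $\Hom(E_2,E_1)=0$ because $\phi_1<\phi_2$.
Serre duality and $\chi(E_1,E_2)=-1$ give the assertion on $\RHom$ at $t$.
By semicontinuity it holds on a big open subset $V'\subset T$.

Over $V'$ the nonsplit triangles $E_1\to Q\to E_2$ form a family with vector $v$ and two-form $\omega_1+\omega_2$.
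At an almost generic point, $Q$ is $\sigma$-stable. Otherwise Lemma~\ref{lem:factors}, with $(e,e')=(v_1,v_2)$, would again contradict \eqref{eq:lower}.
Since $\dim V'=v^2+2$, Lemma~\ref{lem:nowalls} and Theorem~\ref{thm:stab}(iii) show that $Q$ is a shift of an $H$-stable sheaf.
This is an open condition, so it holds on a big open subset $V$.
The morphism $f$ pulls the symplectic form back to $\omega_1+\omega_2$, and $\dim V=\dim M$. Hence $f$ is \'etale.
\end{proof}

\begin{corollary}\label{cor:cover}
Assume that $v_1^2\geq4$, and let $K_1\subset M_1$ and $K\subset M$ be Albanese fibers.
For a general point $y\in K$, there are a dense open subset $U_1\subset K_1$ and a morphism $g\colon U_1\to K$ such that $y\in g(U_1)$ and
\[
 g^*\colon\HH^2(K,\QQ)\longrightarrow\HH^2(U_1,\QQ)
\]
is injective.
\end{corollary}
\begin{proof}
The groups $\Aut^0$ permute the Albanese fibers transitively and act trivially on cohomology.
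A general fiber of $M_1\times M_2\to\Alb(M_1)\times M_2$ is thus a copy $K_1\times\{E_2\}$ of $K_1$, and it meets $V$ in a big open subset $U_1$.
As $K_1$ is simply connected, $f(U_1)$ lies in one Albanese fiber of $M$.
These images cover a dense open subset of $M$.
After composing $f$ with an element of $\Aut^0(M)$, we may assume that they cover a dense open subset of $K$.
Put $g=f|_{U_1}$.

The universal family $\cE_1$ over $U_1$ is a priori twisted by a Brauer class on $U_1$, and $\RHom(E_2,\cE_1)[1]$ is a line bundle with the same twist.
Tensoring by its inverse, we may assume that $\cE_1$ is a genuine family and that $\RHom(E_2,\cE_1)\cong\Oh[-1]$.
Then $\lambda_{\cE_1}(v_2)=0$.
Up to shift, $g$ classifies an extension $\cE$ of $\cE_1$ and the constant family $E_2$, so $\lambda_\cE=\lambda_{\cE_1}$.
For $x\in v^\perp$, the vector $x'=x-(x,v_1)v_2$ lies in $v_1^\perp$, and
\[
 g^*\theta_v(x)=\pm\lambda_{\cE_1}(x)=\pm\lambda_{\cE_1}(x')=\pm\theta_{\pm v_1}(x')|_{U_1}.
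\]
The map $x\mapsto x'$ is injective on $v^\perp$, because $(v,v_2)\neq0$.
By \S\ref{subsec:complex}, $\theta_v$ maps onto $\HH^2(K,\QQ)$, as $v^2\geq8$, and $\theta_{\pm v_1}$ injects into $\HH^2(K_1,\QQ)$.
Finally, restriction to the big open subset $U_1$ is injective on $\HH^2$.
\end{proof}

\section{Proof of main results}\label{sec:proof}
For integers $a\geq2$ and $N\geq a+2$, put
\[
 \Delta(a,N)=(2a+1)^2-4aN=1-4a(N-1-a)<0 .
\]

\subsection{Decomposing the Mukai vector}

\begin{lemma}\label{lem:decompose}
Let $v\in\Lambda_0$ be good with $v^2=2N$, and let $2\leq a\leq N-2$ satisfy $\leg{\Delta(a,N)}{p}\neq1$.
Then $p\nmid a$, and $v=v_1+v_2$ in $\Lambda_0$ with
\[
 v_1^2=2a,\qquad (v_1,v_2)=1,\qquad v_2^2=2(N-1-a).
\]
We can arrange that $v_1,v_2$ have nonzero rank and that $c(v),c(v_1)$ are linearly independent.
\end{lemma}
\begin{proof}
Put $\Delta=\Delta(a,N)$. If $p\mid a$, then $\Delta\equiv1$, which is excluded.
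We seek an integral point $v_1$ of the affine quadric
\[
 \mathcal Q=\{x\mid(x,v)=2a+1,\ x^2=2a\}.
\]
Writing $x=\frac{2a+1}{2N}v+y$ identifies $\mathcal Q_\QQ$ with the quadric $y^2=-\Delta/2N$ in the space $v^\perp$ of signature $(1,6)$.
Its real locus is nonempty and noncompact.
By strong approximation for indefinite forms in at least four variables \cite[Ch.~9]{Cassels}, its integral points are dense in $\prod_\ell\mathcal Q(\ZZ_\ell)$.
Nonvanishing of the two ranks is a dense open condition at any one prime, and $c(v_1)$ depends only on $v_1$ modulo $p$.
So it suffices to find local points, with the independence condition at $p$.

For $\ell\neq p$, we have $\Lambda_0\otimes\ZZ_\ell\cong U^{\oplus4}\otimes\ZZ_\ell$.
By Eichler's criterion there are hyperbolic bases $e_i,f_i$ with $v=e_1+Nf_1$.
Take $x=(2a+1)f_1+e_2+af_2$.

At $p$, write $\Lambda_0\otimes\ZZ_p=\langle v\rangle\perp\langle y_0\rangle\perp L(p)$, with $y_0^2$ a unit and $L$ unimodular of rank six.
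By anisotropy, $-2Ny_0^2$ is a nonsquare.
If $\leg\Delta p=-1$, then a unit multiple $y$ of $y_0$ has the required square, and $c(v),c(y)$ are independent by \eqref{eq:cup}.

Suppose that $p\mid\Delta$.
The nonzero vectors of $L/pL$ with square $-\Delta/2Np$ span $L/pL=p\Lambda_0^\vee/p\Lambda_0$.
By Lemma~\ref{lem:hodge}, the map $c$ is not zero on this group, so it is nonzero on one of these vectors.
Hensel's lemma lifts that vector to $y\in L(p)$ with the required square.
Then $c(y)$ is nonzero and orthogonal to all divisor classes, whereas $c(v)$ is not orthogonal to them.
Again the two classes are independent.
\end{proof}

\subsection{Specialization of rational chains}
The following lemma is a variant of Murre's connectedness theorem \cite{Murre}.

\begin{lemma}\label{lem:specialize}
Let $\cX,\cY$ be smooth projective $W$-schemes with geometrically connected fibers, and assume that $\cY_k$ is rationally chain connected.
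Let $\Omega$ be an algebraic closure of $W[1/p]$, and let $g\colon U_1\to\cX_\Omega$ be a morphism on a dense open subset $U_1\subset\cY_\Omega$.
Then any two specializations of points of $g(U_1(\Omega))$ are joined by a chain of rational curves in $\cX_k$.
\end{lemma}
\begin{proof}
Every $k$-point of $\cY_k$ lifts to $U_1(\Omega)$.
So it suffices to treat $y_0,y_1\in U_1(\Omega)$ that specialize to $\gamma(0),\gamma(1)$ for a possibly constant morphism $\gamma\colon\Aff^1_k\to\cY_k$.
Choose a finite extension $R$ of $W$ such that $g,y_0,y_1$ are defined over its fraction field.
By smoothness, $\gamma$ lifts to the formal affine line over $R$, with values $y_0,y_1$ at $0,1$.
By Grothendieck's existence theorem, the lift comes from a morphism $\Spec R\langle t\rangle\to\cY$, where $R\langle t\rangle$ is the $p$-adic completion of $R[t]$.

Composing with $g$ gives a rational map from this regular two-dimensional scheme to $\cX$, defined at the generic points of the two sections.
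It is resolved by blowing up closed points over the special fiber.
The new special fiber is a connected union of $\Aff^1_k$ and projective lines.
Its image contains the specializations of $g(y_0)$ and $g(y_1)$.
\end{proof}

\begin{definition}
An integer $N\geq2$ prime to $p$ is \emph{$p$-admissible} if there are integers $2=N_0,N_1,\dots,N_r=N$ such that
\[
 N_i\geq N_{i-1}+2\quad\text{and}\quad\leg{\Delta(N_{i-1},N_i)}{p}\neq1\qquad(1\leq i\leq r).
\]
\end{definition}
All the $N_i$ are then prime to $p$, as in Lemma~\ref{lem:decompose}, and hence are themselves $p$-admissible.

\begin{theorem}\label{thm:criterion}
If $n+1$ is $p$-admissible, then every twisted Kummer variety of Artin invariant three and dimension $2n$ in characteristic $p$ is rationally chain connected.
\end{theorem}
\begin{proof}
We use induction on $N=n+1$. The case $N=2$ is Corollary~\ref{cor:K3}.
Let $N>2$, and let $K$ be an Albanese fiber of $M_H(v)$ with $v^2=2N$.
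The data are defined over a countable field, so we may assume that $k$ has the cardinality of the continuum.
An algebraic closure $\Omega$ of $W[1/p]$ is then isomorphic to $\CC$.

Apply Lemma~\ref{lem:decompose} with $a=N_{r-1}$.
One of $\pm v_1$ is good; call it $u$.
Move $H$ inside its chamber for $v$, so that it is generic for $\pm v_1,\pm v_2$ and Proposition~\ref{prop:lift} applies to $\Sigma=\{v,u\}$.
Proposition~\ref{prop:albanese} gives smooth projective $W$-schemes $\cK=\cK(v)$, with $\cK_k=K$, and $\cK_1=\cK(u)$.
The special fiber of $\cK_1$ is rationally chain connected by induction.
Corollary~\ref{cor:cover} applies to the geometric generic fibers.

Let $\pi\colon K^\circ\to Z^\circ$ be the maximal rationally chain connected fibration of $K$ \cite[IV.5.2]{Kollar}.
It is a proper surjective morphism on a dense open subset of $K$.
Its fibers are rationally chain connected, and a very general fiber $K_z$ contains every rational curve of $K$ that meets it.
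Suppose that $\dim Z^\circ>0$.
Pulling back a divisor of $Z^\circ$ that avoids $z$, and taking the closure, we find a nonzero effective divisor $D\subset K$ disjoint from $K_z$.

The lifts of a point of $K_z$ are Zariski dense in $\cK_\Omega$.
So one of them lies in the image of a morphism $g\colon U_1\to\cK_\Omega$ as in Corollary~\ref{cor:cover}.
Choose a finite extension $R$ of $W$ over whose fraction field $g$ is defined, and let $\Gamma\subset\cK_R$ be the closure of the image.
Since $\Gamma$ is flat over $R$, every closed point of $\Gamma_k$ is the specialization of a point of $g(U_1(\Omega))$.
By Lemma~\ref{lem:specialize}, we have $\Gamma_k\subset K_z$.

Thus the class of $D$ in $\HH^2(K,\QQ_\ell(1))=\HH^2(\cK_R,\QQ_\ell(1))$ vanishes on $\Gamma_k$.
By proper base change it vanishes on $\Gamma$, and hence on $U_1$.
Smooth base change and the injectivity of $g^*$ now force $[D]=0$.
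This is impossible for a nonzero effective divisor on a projective variety.
Hence $Z^\circ$ is a point.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $N=n+1$. We check that $N$ is $p$-admissible.
Part (i) follows from $\Delta(2,N)=17-8n$.

For (ii), let $\chi$ be the Legendre symbol modulo $p$, and put
\[
 l(a)=\Delta(2,a)=25-8a,\qquad q(a)=\Delta(a,N)=4a^2+4(1-N)a+1 .
\]
The discriminant of $q$ is $16N(N-2)$.

Suppose first that $N\not\equiv2\pmod p$, so that $q$ has distinct roots modulo $p$.
It suffices to find an interval $I\subset[4,N-2]$ for which
\[
 T_I=\sum_{a\in I}\bigl(1-\chi(l(a))\bigr)\bigl(1-\chi(q(a))\bigr)
\]
is positive, since a nonzero term gives the sequence $2,a,N$.
If $N-5\geq p$, take $|I|=p$.
The sums of $\chi(l)$ and $\chi(q)$ are then $0$ and $-1$, and Hasse's bound gives $T_I\geq p+1-2\sqrt p>0$.
Otherwise take $I=[4,N-2]$.
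For a polynomial of degree $d$ that is not a constant times a square, Weil's bound and completion bound the character sum over $I$ by $d\sqrt p\,(1+\log p)$ \cite[Ch.~11--12]{IK}.
Applied to $l$, $q$ and $lq$, this gives $T_I\geq N-5-6\sqrt p\,(1+\log p)$.
So $N$ is $p$-admissible whenever
\[
 N>B_p\coloneqq6\sqrt p\,(1+\log p)+5 .
\]

Suppose now that $N\equiv2\pmod p$.
Then $N\geq p+2$ and $q(a)\equiv(2a-1)^2$, so we need a $p$-admissible $a\leq N-2$ with $2a\equiv1$.
For $p=3$ take $a=2$.
For $p\geq5$ such an $a$ is not congruent to $0$ or $2$, so it is $p$-admissible once $a>B_p$.
For all but finitely many $p$ we may take $a=(p+1)/2$.
For the remaining primes there is a suitable $a\leq B_p+p$, and we enlarge $C$ accordingly.
\end{proof}

For $n=3$ we have $\leg{17-8n}{p}=\leg{-7}{p}=\leg p7$, which gives the corollary in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
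Let $P_n$ be the set of odd primes $p$ for which $N=n+1$ is $p$-admissible.
Apart from finitely many primes, membership depends only on the Legendre symbols of finitely many integers.
So $P_n$ has a density $\delta_n$, and $\delta_n\geq1/2$ because $17-8n<0$.

Keep the polynomials $l,q$ from the previous proof, and fix $m\geq1$.
We claim that for large $N$ there are $a_1,\dots,a_m\in[4,N-2]$ such that the $2m$ integers $l(a_i),q(a_i)$ are independent in $\QQ^\times/\QQ^{\times2}$.
Their Legendre symbols are then independent and equidistributed.
A prime $p\nmid 2N$ lies in $P_n$ as soon as both symbols are $-1$ for some $i$.
Hence $\delta_n\geq1-(3/4)^m$, which proves the theorem.

Suppose that $a_1,\dots,a_j$ have been chosen with $j<m$, and let $G$ be the group of square classes that they generate.
It suffices to find $a$ such that $q(a)\notin G$ and $8a-25$ is a prime not dividing $q(a)\prod_{i\leq j}l(a_i)q(a_i)$.
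There are $\gg N/\log N$ values $a\in[4,N-2]$ with $8a-25$ prime.
Since
\[
 16q(a)\equiv841-200N\pmod{8a-25},
\]
the divisibility condition removes $O_m(\log N)$ of them.
If $q(a)=-dy^2$ with $d>0$ squarefree, then
\[
 (2a-N+1)^2+dy^2=N(N-2).
\]
By the divisor bound, this equation has $O(N^{1/2})$ solutions, uniformly in $d$.
So the condition $q(a)\notin G$ removes $O_m(N^{1/2})$ values, and a suitable $a$ remains for large $N$.
\end{proof}

\begin{remark}\label{rem:limits}
The residue condition in Lemma~\ref{lem:decompose} is necessary.
If $\leg{\Delta(a,N)}p=1$, the vectors $v_1,v_2$ would span a hyperbolic plane in the anisotropic space $\Lambda_0/p\Lambda_0^\vee$.
For fixed $N$, the method therefore says nothing about primes that split in all the fields $\QQ(\sqrt{\Delta(a,N)})$.
For $N=3$ there is no decomposition with $v_1^2\geq4$ and $v_2^2>0$, which is why fourfolds are not covered.
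\end{remark}

\end{document}
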